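\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\F{{\bf F}_2}
\def\Sg{\Sigma}
\def\Om{\Omega}
\def\ga{\gamma}
\def\sg{\sigma}
\def\tr{{\rm tr}}
\def\hb{\hfill$\Box$\medskip}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip\noindent{\bf Proof.} }

\title{Rotational symmetry and infinitely many brake orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Sg$ be a $C^2$ compact reversible hypersurface in $\R^{2n}$ which is invariant under an orthogonal transformation $g$ of the configuration space. We prove that $\Sg$ carries infinitely many geometrically distinct brake orbits, and moreover that the reciprocals of their minimal periods have an infinite sum, in two situations. In the first, $\Sg$ is star-shaped, its brake orbits have nonzero mean indices, and $g$ has no real eigenvalue. In the second, $\Sg$ is strictly convex, $n\ge2$, and $g$ has at most one real eigenvalue. No nondegeneracy is assumed. Consequently the conclusion holds in every star-shaped potential well, convex or not, having a symmetry without real eigenvalues, and in every strictly convex well in $\R^3$ having a symmetry of order greater than two. The proofs rest on a splitting theorem for the connecting homomorphisms of Morse theory, which is derived from Smith theory for the half-period shift.
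\end{abstract}

\section{Introduction}

This paper has two parts. The first concerns the iteration of brake orbits at the level of homology. We show that, if there are few brake orbits, then on arbitrarily long intervals of periods the connecting homomorphisms of Morse theory split into contributions of the individual orbits. In the second part we compute traces of symmetries from this splitting, and obtain infinitely many brake orbits together with a lower bound on their growth.

\subsection{Main results for the brake orbit problem}

Let $V\in C^2(\R^n,\R)$, and let $\Om$ be a bounded component of $\{V<h\}$ with $V'\ne0$ on $\partial\Om$. A {\it brake orbit} in $\Om$ is a periodic solution $q:\R\to\overline\Om$ of
\begin{equation}\label{1.1}
\ddot q+V'(q)=0,\qquad \tfrac12|\dot q|^2+V(q)=h,\qquad \dot q(0)=0 .
\end{equation}
Brake orbits are {\it geometrically distinct} if their images differ.

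For the Hamiltonian form of the problem, write $x=(p,q)\in\R^{2n}$ and
$$J=\begin{pmatrix}0&-I\\ I&0\end{pmatrix},\quad N=\begin{pmatrix}-I&0\\0&I\end{pmatrix},\quad L_0=\{0\}\times\R^n,\quad L_1=\R^n\times\{0\}.$$

\st{Definition 1.1.} {\it $\mathcal H_b^{st}(2n)$ is the set of $C^2$ compact hypersurfaces $\Sg\subset\R^{2n}$ with $N\Sg=\Sg$ which meet every ray from the origin once and transversally. $\mathcal H_b^c(2n)$ is the subset of those which are convex with nowhere vanishing Gaussian curvature.}

\medskip
For $\Sg\in\mathcal H_b^{st}(2n)$ let $H$ be the positively $2$-homogeneous function with $H^{-1}(1)=\Sg$. A brake orbit on $\Sg$ is a periodic solution of
\begin{equation}\label{1.2}
\dot x=JH'(x),\qquad x(t)\in\Sg,\qquad x(-t)=Nx(t).
\end{equation}
We identify solutions with the same image, and write $\tau(x)$ for the minimal period. Each brake orbit meets $L_0$ in exactly two points, its {\it brake points} $x(0)$ and $x(\tau(x)/2)$. Its mean index $\hat i(x)$ is recalled in Section 2. We put
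$$\mathcal S(\Sg)=\sum_x\frac1{\tau(x)}\in[0,+\infty],$$
where $x$ runs over the geometrically distinct brake orbits. We define $\mathcal S(\Om)$ in the same way from (\ref{1.1}).

\st{Definition 1.2.} {\it A matrix $g\in O(n)$ is a symmetry of $\Sg$ if $G\Sg=\Sg$, where $G(p,q)=(gp,gq)$. We write $e(g)=\dim\ker(g^2-I)$ for the number of real eigenvalues of $g$, counted with multiplicity.}

\medskip
In 1948, H. Seifert \cite{Se} found a brake orbit in every analytic well homeomorphic to a ball, and conjectured that there are at least $n$. One brake orbit exists in every $\Om$ by S. Bolotin \cite{Bol}, and on every star-shaped $\Sg$ by P. Rabinowitz \cite{Ra}. A. Szulkin \cite{Sz} obtained $n$ of them under a pinching condition. For convex $\Sg$ with the symmetry $g=-I$, Y. Long, D. Zhang and C. Zhu \cite{LZZ} obtained two brake orbits. C. Liu and D. Zhang raised this number to $[n/2]+1$ in \cite{LZ1} and to $n$ in \cite{LZ2}. In \cite{LZ1} they also conjectured that a hypersurface in $\mathcal H^c_b(2n)$ has either $n$ or infinitely many brake orbits.

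For $n=2$, U. Frauenfelder and J. Kang \cite{FK} proved this dichotomy for smooth dynamically convex hypersurfaces. In higher dimensions J. Kim, S. Kim and M. Kwon \cite{KKK} proved the lower bound $n$ under nondegeneracy and index assumptions. The preprint \cite{GGP} of R. Giamb\`o, F. Giannoni and P. Piccione presents a proof of the lower bound $n$ for wells homeomorphic to a ball; it is not used here. For $n\ge3$, the lower bounds in these works do not tell when the number of brake orbits is infinite.

Our main results show that a rotational symmetry forces it to be infinite.

\st{Theorem 1.1.} {\it Suppose that $\Sg\in\mathcal H_b^{st}(2n)$ has a symmetry $g$ with $e(g)=0$, and that no brake orbit on $\Sg$ has mean index zero. Then $\mathcal S(\Sg)=+\infty$.}

\medskip
For the system (\ref{1.1}) the condition on the mean indices holds automatically.

\st{Corollary 1.1.} {\it Suppose that $\langle q,V'(q)\rangle>0$ on $\partial\Om$, and that $V\circ g=V$ for some $g\in O(n)$ with $e(g)=0$. Then $\mathcal S(\Om)=+\infty$.}

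\medskip
The condition $e(g)=0$ forces $n$ to be even. In the convex case we can allow a rotation axis, and so treat all dimensions.

\st{Theorem 1.2.} {\it Suppose that $n\ge2$ and that $\Sg\in\mathcal H_b^c(2n)$ has a symmetry $g$ with $e(g)\le1$. Then $\mathcal S(\Sg)=+\infty$.}

\st{Corollary 1.2.} {\it Suppose that $n\ge2$, that $V''$ is positive definite everywhere, and that $V\circ g=V$ for some $g\in O(n)$ with $e(g)\le1$. Then $\mathcal S(\Om)=+\infty$. For $n=2,3$ this applies to every $g$ with $g^2\ne I$.}

\st{Remark 1.1.} Let $\mathcal N(T)$ be the number of geometrically distinct brake orbits of minimal period at most $T$. By partial summation, $\mathcal S=+\infty$ implies
$$\limsup_{T\to+\infty}\ \mathcal N(T)\,\frac{(\log T)^{1+\varepsilon}}{T}=+\infty\qquad\text{for every }\varepsilon>0 .$$
In particular the bound of Seifert and the dichotomy of Liu and Zhang both hold under the hypotheses above. We do not settle either conjecture in general, and our theorems say nothing about systems whose only symmetries are involutions. Some restriction of this kind is needed: an ellipsoid with rationally independent frequencies has exactly $n$ brake orbits, and it is invariant under every diagonal $g$.

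\medskip
Here are two examples. The H\'enon--Heiles potential is $\frac12r^2+\frac13r^3\sin3\theta$ in polar coordinates. Its bounded well satisfies the hypotheses of Corollary 1.1 for all $0<h<\frac16$. Next, consider a Fermi--Pasta--Ulam--Tsingou ring
$$V(q)=\sum_{i\in\Z/r\Z}W(q_{i+1}-q_i),\qquad \sum_iq_i=0 .$$
Here $W\in C^2$, $W(0)=0$, $sW'(s)>0$ for $s\ne0$, and $W(s)\to+\infty$ as $|s|\to\infty$. If $r$ has an odd divisor $d\ge3$, the $d$-periodic configurations form an invariant subsystem, on which the cyclic shift has no real eigenvalue. So Corollary 1.1 gives infinitely many brake orbits at every positive energy, provided $r$ is not a power of $2$.

\subsection{Doubling and splitting in the homology of sublevel sets}

All cohomology groups have coefficients in the field $\F$ of two elements. The numbers $m\tau(x)$, $m\in\N$, are called {\it levels}, and the other positive numbers are called {\it regular}.

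In Section 3 we truncate the Fourier series of loops at a frequency $R$, and associate with each admissible $t>0$ a compact subset $X_R^t$ of the boundary of a ball $D_R$. These sets increase with $t$. We put
$$B^*(R,t)=H^*(D_R,X_R^t),\qquad b(R,t)=\dim B^*(R,t).$$
Let $t_-<t<t_+$, where $t$ is the only level in $[t_-,t_+]$. Then
\begin{equation}\label{1.3}
C^*:=H^*(X_R^{t_+},X_R^{t_-})=\bigoplus_{m\tau(x)=t}C^*(x,m),
\end{equation}
where $C^*(x,m)$ is the critical module of the $m$-th iterate of $x$. Let $Q^*$ be the image of the restriction map $B^*(R,t_-)\to C^*$. The cohomology sequence of the triple gives exact sequences
\begin{equation}\label{1.4}
0\to C^{k-1}/Q^{k-1}\to B^k(R,t_+)\to B^k(R,t_-)\to Q^k\to0 .
\end{equation}
In general $Q^*$ need not respect the decomposition (\ref{1.3}). The next two theorems, in which $R_j=2^jR_0$ is the truncation fixed in Section 3, are our main tools.

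\st{Theorem 1.3.} {\it Let $\Sg\in\mathcal H^{st}_b(2n)$ with $\mathcal S(\Sg)<+\infty$. For every admissible pair $(R,t)$ with $t$ regular, and every symmetry $g$, we have}
$$b(R,t)\ge b([R/2],t/2),\qquad \tr\big(G\,|\,B^*(R,t)\big)=1\in\F .$$

\st{Theorem 1.4.} {\it Let $\Sg\in\mathcal H^{st}_b(2n)$ with $\mathcal S(\Sg)<+\infty$. There are $j\in\N$ and a closed interval $I\subset(2^j,2^{j+1})$ of positive length with the following property. For every $\ell\ge0$ and every level in the interior of $2^\ell I$, with $R=R_{j+\ell}$, we have}
\begin{equation}\label{1.5}
Q^*=\bigoplus_{m\tau(x)=t}Q^*(x,m),\qquad\text{where } Q^*(x,m)=Q^*\cap C^*(x,m).
\end{equation}

\st{Remark 1.2.} The inequality in Theorem 1.3 is the classical Smith inequality. Its Floer theoretic versions are due to P. Seidel \cite{Sd} and to E. Shelukhin and J. Zhao \cite{SZ}. Shelukhin \cite{Sh} combined it with a uniform bound on the lifetime of homology classes in his work on the Hofer--Zehnder conjecture. E. \c Cineli, V. Ginzburg and B. G\"urel \cite{CGG} used this combination for closed Reeb orbits to produce long intervals on which the total Betti number is maximal. We take that idea from them. Our Lemma 3.3 is a counterpart of the lifetime bound in \cite{GS}, and Lemma 4.2 follows D. Gromoll and W. Meyer \cite{GM}. What we add is the splitting (\ref{1.5}) and its use in computing traces, which makes an index recurrence argument unnecessary. For growth estimates for closed Reeb orbits under hypotheses on the loop space, see \cite{FP}.

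\subsection{Sketch of the proofs of Theorems 1.1 and 1.2}

Suppose that $\mathcal S(\Sg)<+\infty$.

{\it Step 1.} A class in $B^*(R,t)$ does not survive from $t$ to $t+c$, for a constant $c$. The brake orbits outside a suitable finite set have so few iterates that they miss many windows of length $c$. Together with the Smith inequality, this bounds $b(R_j,t)$.

{\it Step 2.} An interval on which this number is maximal stays maximal under doubling. So the Smith inequality is an equality on the intervals $2^\ell I$, and Borel localization gives (\ref{1.5}) by induction on $\ell$.

{\it Step 3.} If $e(g)=0$, then $G$ moves every brake orbit. By (\ref{1.4}) and (\ref{1.5}), the trace of $G$ in each single degree is then constant on $2^\ell I$. The total trace is $1$, so some degree is occupied throughout $2^\ell I$. This is impossible when the mean indices are nonzero. If $e(g)=1$, exactly one brake orbit is invariant. Using convexity we find a degree across which its iterates cannot carry the trace.

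Section 2 collects the facts about the Maslov-type index that we need. Section 3 contains the variational set up, and Section 4 treats the critical modules of iterates. Theorems 1.3 and 1.4 are proved in Section 5, Theorem 1.1 and Corollary 1.1 in Section 6, and Theorem 1.2 and Corollary 1.2 in Section 7.

\section{The Maslov-type index of a brake orbit}

We use the index pairs $(i_L,\nu_L)$ of \cite{LZ1}, and the periodic indices $i$ and $i_\omega$ of \cite{Lo}. In this section $H$ may be any $N$-invariant Hamiltonian of class $C^2$ near a brake orbit $x$ of minimal period $\tau$.

Let $\ga_+$ and $\ga_-$ be the fundamental solutions of $\dot y=JH''(x(t))y$ with the initial time placed at the first and the second brake point. Let $\ga_\pm^m$ be their restrictions to $[0,m\tau/2]$, and let $M_\pm=\ga_\pm(\tau)$. Put
$$i_\pm(x,m)=i_{L_0}(\ga_\pm^m),\qquad \nu_\pm(x,m)=\nu_{L_0}(\ga^m_\pm).$$
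A solution with $y(0)\in L_0$ satisfies $y(-t)=Ny(t)$. It is therefore $m\tau$-periodic if and only if $y(m\tau/2)\in L_0$. Hence
\begin{equation}\label{2.1}
\nu_\pm(x,m)=\dim\big(L_0\cap\ker(M_\pm^m-I)\big).
\end{equation}
Let $p(x)$ be the least common multiple of the orders of the roots of unity in the spectrum of $M_\pm$. Then
\begin{equation}\label{2.2}
\ker(M_\pm^m-I)=\ker(M_\pm^d-I)\qquad\text{for } d=\gcd(m,p(x)).
\end{equation}
The mean index $\hat i(x)$ is one half of the periodic mean index of the path $\ga_\pm^2$.

\st{Proposition 2.1.} {\it
\begin{itemize}
\item[(i)] $|i_\pm(x,m)-m\hat i(x)|\le 3n/2$ for all $m$.
\item[(ii)] $i_+(x,m)-i_-(x,m)$ takes the same value for all even $m$.
\item[(iii)] If $H_{pp}$ is positive definite along $x$, then $\hat i(x)\ge1$.
\item[(iv)] If $H$ is the homogeneous Hamiltonian of $\Sg\in\mathcal H_b^c(2n)$, $n\ge2$, then $\hat i(x)>1$ and $i_\pm(x,m+1)\ge i_\pm(x,m)+\nu_\pm(x,m)$.
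\end{itemize}}

\pf By Proposition 4.2 and Theorem 2.3 of \cite{LZ1},
$$i(\ga_\pm^{2m})=i_{L_0}(\ga_\pm^m)+i_{L_1}(\ga_\pm^m)+n,\qquad |i_{L_0}(\ga^m_\pm)-i_{L_1}(\ga^m_\pm)|\le n .$$
Also $|i(\ga_\pm^{2m})-2m\hat i(x)|\le n$ by the iteration inequality in \cite{Lo}. This gives (i).

For even $m$, the Bott-type formula \cite[Theorem 1.3]{LZ1} reads
$$i_{L_0}(\ga_\pm^m)=i_{L_0}(\ga_\pm^2)+\sum_{k=1}^{m/2-1}i_{\exp(2\pi k\sqrt{-1}/m)}(\ga_\pm^2).$$
The $\omega$-index does not depend on the initial time, so (ii) follows.

By \cite[Theorem 2.4]{LZ1}, if $H_{pp}>0$ then $i_{L_1}(\ga^m_\pm)$ is the sum of $\dim(\ga_\pm(t)L_1\cap L_1)$ over $0<t<m\tau/2$. The solution $\dot x$ of the linearized system lies in $L_1$ at all multiples of $\tau/2$. Thus $i_{L_1}(\ga_\pm^m)\ge m-1$, which gives (iii). The corresponding formula for $i_{L_0}$, valid when $H_{qq}>0$, gives the second assertion of (iv). The first is proved in \cite{LZZ}; see also \cite[Remark 1.4]{LZ1}. \hb

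\section{Variational set up}

Fix $\Sg\in\mathcal H_b^{st}(2n)$ and its homogeneous Hamiltonian $H$. Choose $\Lambda,\kappa>0$ with $|H''|\le\Lambda$ away from the origin and $H(x)\ge\kappa|x|^2$. Then $H'$ is $\Lambda$-Lipschitz. From here to the end of Section 5 we assume that
\begin{equation}\label{3.1}
\mathcal S(\Sg)<+\infty .
\end{equation}
In particular only finitely many brake orbits have period below a given bound, and the set of levels is discrete.

Let $E$ be the space of loops $z\in W^{1/2,2}(\R/\Z,\R^{2n})$ with $z(-s)=Nz(s)$, that is,
$$z(s)=\sum_{k\in\Z}e^{2\pi ksJ}z_k,\qquad z_k\in L_0 .$$
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm. The operator $A=-J\,d/ds$ acts on the $k$-th mode as multiplication by $2\pi k$. For an integer $R\ge0$ let $E_R$ be the span of the modes $|k|\le R$, and let $P_R$ be the projection onto it. Let $D_R$ and $S_R$ be the unit ball and the unit sphere of $E_R$.

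For a continuous even function $\beta\ge0$ on $\R/\Z$, put
$$\Phi_\beta(z)=\tfrac12(Az,z)-\int_0^1\beta(s)H(z(s))\,ds .$$
We call $(R,\beta)$ {\it admissible} if $\Lambda\max\beta<\pi(R+1)$. In that case we apply the saddle point reduction of Amann and Zehnder \cite{AZ}. For $z\in E_R$ the map
\begin{equation}\label{3.2}
y\mapsto A^{-1}(I-P_R)\big(\beta H'(z+y)\big)
\end{equation}
is a contraction of the $L^2$-complement of $E_R$ in the space of symmetric loops. Its fixed point $y_\beta(z)$ is Lipschitz in $z$ and $\beta$ on bounded sets, with values in $W^{1,2}$. Put
\begin{equation}\label{3.3}
\varphi_{R,\beta}(z)=\Phi_\beta(z+y_\beta(z))=\max_{y^-}\min_{y^+}\Phi_\beta(z+y^-+y^+),
\end{equation}
where $y^-$ and $y^+$ run over the modes $k<-R$ and $k>R$. This function is positively $2$-homogeneous and nonincreasing in $\beta$. We have
$$\nabla\varphi_{R,\beta}(z)=Az-P_R\big(\beta H'(z+y_\beta(z))\big),$$
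and for constant $\beta=t$ and $z\ne0$,
$$\partial_t\varphi_{R,t}(z)=-\int_0^1H(z+y_t(z))\,ds<0 .$$

The nonzero critical points of $\varphi_{R,\beta}$ correspond to the nonzero solutions in $E$ of $\dot z=\beta JH'(z)$. They exist if and only if $\int_0^1\beta$ is a level. By Euler's identity, a critical point of $\varphi_{R,\beta}|_{S_R}$ with value $0$ is a critical point of $\varphi_{R,\beta}$. We define
$$X_R^\beta=\{z\in S_R\mid\varphi_{R,\beta}(z)\le0\}.$$
Taking $y^+=0$ in (\ref{3.3}) shows that $X_R^\beta$ contains the constant loops of norm one. In particular it is nonempty, and
\begin{equation}\label{3.4}
X_0^t=S_0,\qquad b(0,t)=1 .
\end{equation}

For constant $\beta=t$, the equation $\varphi_{R,f(z)}(z)=0$ defines a $0$-homogeneous function $f=f_R$ with locally Lipschitz gradient. For admissible $t_1<t_2$ we have $X_R^{t_2}\setminus X_R^{t_1}=S_R\cap\{t_1<f\le t_2\}$. Each pair $(x,m)$ with $m\tau(x)=t$ gives exactly two critical points $z_\pm(x,m)$ of $f|_{S_R}$ with value $t$. They come from the loops $x(ts)$ and $x(ts+\tau(x)/2)$, and there are no other critical points. These loops avoid the origin. So the implicit function theorem in $W^{1,2}$ shows that $f$ is $C^2$ near $z_\pm(x,m)$.

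A symmetry $G$ acts on $E$ pointwise. The half-period shift $\sg z(s)=z(s+\frac12)$ also acts on $E$, and it commutes with $G$. For constant $\beta$ both preserve $\varphi_{R,t}$ and $f$. The shift exchanges $z_+(x,m)$ and $z_-(x,m)$ if $m$ is odd, and fixes both if $m$ is even.

\st{Lemma 3.1.} {\it Let $(R,t)$ be admissible, let $r\in\N$, and let $E_R^{(r)}$ be the subspace of $\frac1r$-periodic loops in $E_R$. Then $([R/r],t/r)$ is admissible, $\nabla\varphi_{R,t}$ maps $E^{(r)}_R$ into itself, and
$$\varphi_{R,t}(z(r\,\cdot))=r\,\varphi_{[R/r],t/r}(z),\qquad z\in E_{[R/r]} .$$
In particular the fixed pair of $\sg$ in $(D_R,X_R^t)$ is $G$-equivariantly identified with $(D_{[R/2]},X_{[R/2]}^{t/2})$.}

\pf Admissibility follows from $R+1\le r([R/r]+1)$. The contraction (\ref{3.2}) preserves $\frac1r$-periodic loops, so its fixed point is $\frac1r$-periodic when $z$ is. Moreover $\Phi_t(z(r\,\cdot))=r\Phi_{t/r}(z)$. \hb

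For a critical point $z$ with value $t$, put $C^*(z)=H^*(X_R^t\cap U,X_R^t\cap U\setminus\{z\})$, where $U$ is a small ball about $z$. Put
$$C^*(x,m)=C^*(z_+(x,m))\oplus C^*(z_-(x,m)).$$
The truncation $R$ is omitted from this notation. A subscript $\sg$ denotes Borel cohomology for the involution $\sg$.

\st{Lemma 3.2.} {\it The decomposition (\ref{1.3}) holds, and so does its analogue $C_\sg^*=\bigoplus C^*_\sg(x,m)$. The forgetful map $C^*_\sg\to C^*$ and the restriction to the fixed set of $\sg$ respect these decompositions. A symmetry permutes the summands as it permutes the brake orbits.}

\pf Let $K$ be the finite set of critical points with value $t$. The gradient flow of $f$ gives deformation retractions of $X_R^{t_+}$ onto $X_R^t$ and of $X_R^t\setminus K$ onto $X_R^{t_-}$; see \cite[Chapter 8]{MW}. They commute with $\sg$ and $G$. The lemma follows by excision. \hb

The same flow shows that, for regular $t$, the set $X_R^t$ is a compact equivariant neighbourhood retract in $S_R$. It also shows that $B^*(R,t)$ does not change on an interval without levels.

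Choose $R_0\in\N$ with $\pi R_0\ge8\Lambda$, and put $R_j=2^jR_0$. Then $(R_j,\beta)$ is admissible whenever $\beta\le2^{j+3}$.

\st{Lemma 3.3.} {\it There is $c>0$ with the following property. Let $2^j\ge c$ and $t\in(2^j,2^{j+1})$, and suppose that $t$ and $t+c$ are regular. Then the map $B^*(R_j,t+c)\to B^*(R_j,t)$ is zero.}

\pf Let $O=(-\frac14,-\frac18)\cup(\frac18,\frac14)$. Choose a continuous even function $\chi$ with $0\le\chi\le2$, $\int_0^1\chi=1$ and $\chi|_O=0$. Put $w(s)=\eta(s)e^{2\pi sJ}v$, where $0\ne v\in L_0$ and $\eta\not\equiv0$ is smooth, even and supported in $O$. Then $w\in E$ and $a:=\frac12(Aw,w)>0$. Put $c=\|Aw\|^2/(2\kappa a)$.

Let $\zeta\in E$, $\mu\in\R$ and $\xi=\zeta+\mu w$. Since $\chi$ vanishes on the support of $w$,
\begin{align*}
\Phi_{t\chi+c}(\xi)&=\Phi_{t\chi}(\zeta)+\mu(\xi,Aw)-\mu^2a-c\int_0^1H(\xi)\,ds\\
&\le\Phi_{t\chi}(\zeta)-\mu^2a+\frac{\mu^2\|Aw\|^2}{4c\kappa}=\Phi_{t\chi}(\zeta)-\tfrac12\mu^2a .
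\end{align*}
Write $R=R_j$. The high modes of $\mu w$ can be absorbed into the variables $y^\pm$ in (\ref{3.3}). Therefore
$$\varphi_{R,t\chi+c}(z+\mu P_Rw)\le\varphi_{R,t\chi}(z)-\tfrac12\mu^2a,\qquad z\in E_R .$$
For $z\in X_R^{t\chi}$ and $0<\mu\le1$, it follows that $\varphi_{R,t\chi+c}$ is negative at $(1-\mu)z+\mu P_Rw$. In particular this vector is nonzero. Normalizing it, we obtain a null-homotopy of the inclusion $X_R^{t\chi}\subset X_R^{t\chi+c}$.

Now put $\beta_\lambda=t(1-\lambda+\lambda\chi)$ for $0\le\lambda\le1$. The functions $\beta_\lambda$ and $\beta_\lambda+c$ are admissible, and their integrals $t$ and $t+c$ are regular. So $0$ is a regular value of the corresponding functions on $S_R$ for every $\lambda$. Hence
$$\bigcup_\lambda\{\lambda\}\times X_R^{\beta_\lambda}\ \subset\ \bigcup_\lambda\{\lambda\}\times X_R^{\beta_\lambda+c}$$
is an inclusion of two fibre bundles over $[0,1]$. It induces zero in reduced cohomology on the fibre over $\lambda=1$, and therefore on the fibre over $\lambda=0$. Finally $B^k(R,t)=\tilde H^{k-1}(X_R^t)$. \hb

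We fix this $c$, and $j_0\in\N$ with $2^{j_0}\ge c$. In the situation of Lemma 3.3, the group $B^k(R_j,t)$ injects into $H^k(X_{R_j}^{t+c},X^t_{R_j})$. So (\ref{1.3}) gives
\begin{equation}\label{3.5}
\dim B^k(R_j,t)\le\sum_{t<m\tau(x)\le t+c}\dim C^k(x,m).
\end{equation}

\section{Critical modules of iterated brake orbits}

We use the following facts about an isolated critical point of a $C^2$ function on a finite dimensional space; see \cite[Chapter 8]{MW}. Let $k_0$ be its Morse index and $n_0$ its nullity. Its critical module is finite dimensional. It equals the critical module of the reduced function on the kernel of the Hessian, shifted up by $k_0$. So it is supported in $[k_0,k_0+n_0]$. If it is nonzero in degree $k_0$ or in degree $k_0+n_0$, then it is one dimensional.

\st{Lemma 4.1.} {\it The Morse index of $f|_{S_R}$ at $z_\pm(x,m)$ is $nR+n+i_\pm(x,m)$, and its nullity is $\nu_\pm(x,m)-1$. Consequently}
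\begin{equation}\label{4.1}
C^k(x,m)\ne0\quad\Longrightarrow\quad|k-nR-n-m\hat i(x)|\le3n .
\end{equation}

\pf At $z=z_\pm(x,m)$ the Hessian of $f$ is a positive multiple of that of $\varphi_{R,t}$, and $z$ lies in its kernel. Restrict loops to $[0,\frac12]$ and rescale this interval. The second variation of $\Phi_t$ then becomes a positive multiple of the form $A-\mathcal B$ of \cite[Section 2]{LZ1}, where $\mathcal B$ generates the path $\ga_\pm^m$. Its kernel has dimension $\nu_\pm(x,m)$.

By Remark 2.1 and Lemma 3.4 of \cite{LZ1}, the spectral flow of $A-s\mathcal B$, $0\le s\le1$, equals $-(i_\pm(x,m)+n)$. The saddle point reduction of these forms preserves kernels and spectral flow. At $s=0$ the reduced form has index $nR$. This gives the index and the nullity. Now (\ref{4.1}) follows from Proposition 2.1(i) and $\nu_\pm\le n$. \hb

\st{Lemma 4.2.} {\it For every brake orbit $x$ there is a constant $c_x$ such that $\dim C^*(x,m)\le c_x$ whenever $R=R_j$ and $m\tau(x)\in[2^j,2^{j+2}]$.}

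\pf Let $z=z_\pm(x,m)$, $d=\gcd(m,p(x))$ and $r=m/d$. We work in the affine slice $z+z^\perp$. By (\ref{2.2}), the kernel of the Hessian lies in $E_R^{(r)}$. The reduced function on this kernel is $v\mapsto f(z+v+h(v))$. Here $h(v)$ is the unique small vector orthogonal to the kernel for which the component of $\nabla f$ orthogonal to the kernel vanishes.

By Lemma 3.1, $\nabla f$ preserves $E_R^{(r)}$. So the same equation can be solved inside $E_R^{(r)}$, and by uniqueness $h(v)\in E_R^{(r)}$. Hence the reduced function is $r$ times that of $f_{[R/r]}$ at $z_\pm(x,d)$. Since $d$ divides $p(x)$ and $[R/r]\le R_0\,d\,\tau(x)$, only finitely many such functions occur. \hb

\section{Proof of Theorems 1.3 and 1.4}

We first recall some equivariant cohomology; see \cite{AP}. Let $Y$ be one of the compact $\sg$-pairs formed from $D_R$ and the sets $X_R^t$ with $t$ regular, and let $Y'$ be its fixed pair. Then $M=H^*_\sg(Y)$ is a graded $\F[u]$-module with $\deg u=1$. The Gysin sequence gives an exact sequence
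\begin{equation}\label{5.1}
0\to M/uM\to H^*(Y)\to\ker(u:M\to M)\to0 .
\end{equation}
So $M$ is finitely generated. By Borel's localization theorem, restriction to $Y'$ gives an isomorphism
\begin{equation}\label{5.2}
M[u^{-1}]\cong H^*(Y')\otimes\F[u,u^{-1}].
\end{equation}
If the torsion submodule $T\subset M$ has $s$ cyclic summands, it follows that
\begin{equation}\label{5.3}
\dim H^*(Y)=\dim H^*(Y')+2s .
\end{equation}
When $s=0$, the module $M$ is free and the forgetful map $M\to H^*(Y)$ is onto.

\st{Proof of Theorem 1.3.} If $t$ is regular, so is $t/2$. The inequality follows from (\ref{5.3}) and Lemma 3.1.

The map $G$ acts on all the groups above. Since $T$ is finite dimensional, $G$ has the same trace on $\ker u$ and on $T/uT$. So (\ref{5.1}) shows that, over $\F$, its trace on $H^*(Y)$ equals its trace on $(M/T)/u(M/T)$. This is the trace of the degree preserving endomorphism $G$ of the free module $M/T$. By (\ref{5.2}) it equals the trace of $G$ on $H^*(Y')$.

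Thus $\tr(G\,|\,B^*(R,t))$ does not change when $(R,t)$ is replaced by $([R/2],t/2)$. After finitely many steps $R=0$, and the trace is $1$ by (\ref{3.4}). \hb

By (\ref{3.1}) we can fix a finite set $F$ of brake orbits with
$$\sum_{x\notin F}\frac1{\tau(x)}\le\frac1{4c}.$$
We call $t$ {\it free} if $t$ and $t+c$ are regular and no orbit outside $F$ has a level in $(t,t+c]$. For an interval $I\subset(2^j,2^{j+1})$ we write $I_\ell=2^\ell I$. On $I_\ell$ we always use the truncation $R_{j+\ell}$.

\st{Lemma 5.1.} {\it Let $I\subset(2^j,2^{j+1})$ have positive length. For all large $\ell$, the free numbers in $I_\ell$ have measure at least $|I_\ell|/2$.}

\pf Condition (\ref{3.1}) implies $\mathcal N(T)=o(T)$. An orbit $x$ has at most $1+L/\tau(x)$ levels in an interval of length $L$. So the numbers in $I_\ell$ which are not free have measure at most
$$c\left(\frac{|I_\ell|+c}{4c}+\mathcal N(2^{j+\ell+1}+c)\right)=\frac{|I_\ell|}4+o(2^\ell).$$
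This is at most $|I_\ell|/2$ for large $\ell$. \hb

\st{Lemma 5.2.} {\it The numbers $b(R_j,t)$, for $j\ge j_0$ and regular $t\in(2^j,2^{j+1})$, are bounded.}

\pf Choose an interval $I\subset(2^j,2^{j+1})$ about $t$ which contains no level. By Theorem 1.3, $b(R_{j+\ell},t')\ge b(R_j,t)$ for every regular $t'\in I_\ell$. For large $\ell$ we may take $t'$ free. Then (\ref{3.5}) and Lemma 4.2 give
$$b(R_j,t)\le\sum_{x\in F}\Big(1+\frac c{\tau(x)}\Big)c_x .$$
The right side does not depend on $j$ or $t$. \hb

\st{Proof of Theorem 1.4.} Let $b_*$ be the largest of the numbers in Lemma 5.2. Choose $j\ge j_0$ and a closed interval $I\subset(2^j,2^{j+1})$ of positive length, without levels, on which $b(R_j,\cdot)=b_*$. By Theorem 1.3 and maximality,
\begin{equation}\label{5.4}
b(R_{j+\ell},t)=b_*\qquad\text{for all $\ell\ge0$ and all regular } t\in I_\ell .
\end{equation}
We prove (\ref{1.5}) by induction on $\ell$. For $\ell=0$ there is no level, and so nothing to prove.

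Let $\ell\ge1$ and $R=R_{j+\ell}$. Let $t$ be the only level in $[t_-,t_+]\subset I_\ell$, with $t_-<t<t_+$. We mark with a prime the objects belonging to the interval $[t_-/2,t_+/2]\subset I_{\ell-1}$. By Lemma 3.1 they describe the fixed sets of $\sg$. The only possible level in this interval is $t/2$. The summand $C'(x,m/2)$ is understood to be zero if $m$ is odd.

Consider the exact sequence
$$H^*_\sg(D_R,X_R^{t_-})\longrightarrow C^*_\sg\longrightarrow H_\sg^{*+1}(D_R,X_R^{t_+}),$$
and let $Q_\sg$ be the image of the first map. By (\ref{5.3}) and (\ref{5.4}) the two outer modules are free. This has two consequences. First, $C_\sg/Q_\sg$ is torsion free. Second, $H^*_\sg(D_R,X_R^{t_-})$ maps onto $B^*(R,t_-)$, so $Q$ is the image of $Q_\sg$ under the forgetful map ${\rm for}:C_\sg\to C$.

Let ${\rm loc}:C_\sg\to C'\otimes\F[u,u^{-1}]$ be the localization map. By the naturality of (\ref{5.2}), it identifies $Q_\sg[u^{-1}]$ with $Q'\otimes\F[u,u^{-1}]$. Since $C_\sg/Q_\sg$ is torsion free, $Q_\sg$ is the full preimage of this module. Thus
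\begin{equation}\label{5.5}
Q={\rm for}\Big({\rm loc}^{-1}\big(Q'\otimes\F[u,u^{-1}]\big)\Big).
\end{equation}
By the induction hypothesis $Q'$ is the direct sum of its intersections with the summands $C'(x,m/2)$. By Lemma 3.2 both maps in (\ref{5.5}) respect the decomposition into orbits. Hence so does $Q$. \hb

From now on $I$ is the interval chosen in this proof. The argument shows that (\ref{5.5}) holds for each orbit separately. We shall need its value in one special case.

\st{Lemma 5.3.} {\it Let $m\tau(x)$ lie in the interior of $I_\ell$, and write $m=2^vm_1$ with $m_1$ odd. Assume the following.
\begin{itemize}
\item[(a)] For $1\le k\le v$ we have $\nu_\pm(x,m/2^k)=1$ and $i_+(x,m/2^k)=i_-(x,m/2^k)$.
\item[(b)] Each module $C^*(z_\pm(x,m))$ is one dimensional, with generator $\theta_\pm$.
\end{itemize}
If $\theta_+$ and $\theta_-$ have the same degree, then $Q^*(x,m)$ is spanned by $\theta_++\theta_-$. Otherwise it is spanned by the generator of larger degree.}

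\pf Since $I$ contains no level, $v<\ell$. We use induction on $v$.

If $v=0$, then $\sg$ exchanges the two critical points, so the degrees are equal. The module $C_\sg(x,m)\cong C^*(z_+(x,m))$ is one dimensional and ${\rm loc}$ vanishes on it. Its image under the forgetful map is spanned by $\theta_++\theta_-$. So the claim follows from (\ref{5.5}).

Let $v\ge1$. By (a), the two critical points of $(x,m/2)$ are nondegenerate and have the same Morse index $k'$. By induction, $Q'(x,m/2)$ is spanned by $\theta'_++\theta'_-$. The points $z_\pm(x,m)$ are fixed by $\sg$, and (\ref{5.1})--(\ref{5.3}) hold for each of their summands. Hence the Borel cohomology of each summand is free of rank one. It is generated by a lift $\tilde\theta_\pm$ of $\theta_\pm$, and
$${\rm loc}\,\tilde\theta_\pm=u^{k_\pm-k'}\theta'_\pm,\qquad k_\pm=\deg\theta_\pm .$$
We may suppose that $k_+\ge k_-$. The preimage in (\ref{5.5}) is then generated by $\tilde\theta_++u^{k_+-k_-}\tilde\theta_-$. Setting $u=0$ gives the claim. \hb

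\section{Proof of Theorem 1.1}

Suppose that $\mathcal S(\Sg)<+\infty$, so that the results of Sections 3--5 apply. Let $g$ be a symmetry of $\Sg$. For regular $t\in I_\ell$ put
$$T_k(t)=\tr\big(G\,|\,B^k(R_{j+\ell},t)\big)\in\F .$$
By Theorem 1.3,
\begin{equation}\label{6.1}
\sum_kT_k(t)=1 .
\end{equation}

\st{Lemma 6.1.} {\it At a level $t$ in the interior of $I_\ell$ we have
\begin{equation}\label{6.2}
T_k(t_+)+T_k(t_-)=\sum\Big(\tr\big(G\,|\,Q^k(x,m)\big)+\tr\big(G\,|\,C^{k-1}(x,m)/Q^{k-1}(x,m)\big)\Big),
\end{equation}
where the sum is over the $G$-invariant brake orbits $x$ with $m\tau(x)=t$.}

\pf By (\ref{1.4}) the left side is the sum of the traces of $G$ on $Q^k$ and on $C^{k-1}/Q^{k-1}$. By Theorem 1.4 these two spaces are direct sums over the orbits, and $G$ permutes the summands. A summand which is moved contributes nothing to the trace. \hb

\st{Lemma 6.2.} {\it Suppose that no brake orbit has mean index zero, and let $I'\subset I$ be an interval of positive length. For all large $\ell$ there is no $k$ such that $T_k(t)\ne0$ for all regular $t\in I'_\ell$.}

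\pf Suppose that $T_k(t)\ne0$ for a free $t\in I'_\ell$. By (\ref{3.5}) there are $x\in F$ and $m\in\N$ with $m\tau(x)\in(t,t+c]$ and $C^k(x,m)\ne0$. By (\ref{4.1}), for given $k$ and $x$ at most $1+6n/|\hat i(x)|$ values of $m$ satisfy the last condition. So the set of such $t$ has measure at most
$$c\sum_{x\in F}\Big(1+\frac{6n}{|\hat i(x)|}\Big).$$
This bound is independent of $k$ and $\ell$. By Lemma 5.1, the measure of the free numbers in $I'_\ell$ tends to infinity. \hb

\st{Proof of Theorem 1.1.} If a brake orbit is $G$-invariant, then $G$ permutes its two brake points. So $G^2$ fixes a nonzero vector of $L_0$, and $e(g)>0$. Under the hypothesis $e(g)=0$ the sum in (\ref{6.2}) is therefore empty. Hence each $T_k$ is constant on the regular numbers of $I_\ell$. By (\ref{6.1}) one of these constants is nonzero. For large $\ell$ this contradicts Lemma 6.2. Hence $\mathcal S(\Sg)=+\infty$. \hb

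\st{Proof of Corollary 1.1.} Note that $n\ge2$. The radial vector field points out of $\Om$ along $\partial\Om$. So $\Om$ is star-shaped about $0\in\Om$, and $g\Om=\Om$. Put
$$K(p,q)=\tfrac12|p|^2+V(q),\qquad \Sg_0=\{(p,q)\mid q\in\overline\Om,\ K(p,q)=h\}.$$
A brake orbit is determined by either of its brake points. So geometrically distinct brake orbits in $\Om$ correspond bijectively to geometrically distinct brake orbits of $K$ on $\Sg_0$.

For $0<s<1$ consider the Liouville vector field $Z_s=(1-s)p\,\partial_p+sq\,\partial_q$, and its Liouville form $\lambda_s$. We have
$$Z_sK=(1-s)|p|^2+s\langle q,V'(q)\rangle .$$
By compactness this is positive on $\Sg_0$ for a small $s=\varepsilon\in(0,\frac12)$. Hence every nonconstant trajectory of $Z_\varepsilon$ meets $\Sg_0$ once and transversally.

The forms $\lambda_s$ restrict to contact forms on the unit sphere, and $N^*\lambda_s=-\lambda_s$, $G^*\lambda_s=\lambda_s$. The vector field in the proof of Gray's stability theorem is uniquely determined, so it commutes with $N$ and $G$. We obtain a diffeomorphism $\psi$ of the sphere, commuting with $N$ and $G$, such that $\psi^*\lambda_{1/2}=e^\rho\lambda_\varepsilon$ for an invariant function $\rho$. Denote the flow of $Z_s$ by $Z_s^r$, and define
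$$\Psi(Z_\varepsilon^r(y))=Z_{1/2}^{\,r-\rho(y)}(\psi(y)),\qquad |y|=1,\ r\in\R .$$
Then $\Psi$ is a diffeomorphism of $\R^{2n}\setminus\{0\}$ with $\Psi^*\lambda_{1/2}=\lambda_\varepsilon$. It is therefore symplectic, and it carries $Z_\varepsilon$ to the radial field $Z_{1/2}$. It also commutes with $N$ and $G$. Thus $\Sg=\Psi(\Sg_0)$ belongs to $\mathcal H_b^{st}(2n)$ and has the symmetry $g$. Brake orbits on $\Sg_0$ and on $\Sg$ correspond under $\Psi$. The ratios of corresponding periods lie between two positive constants.

Corresponding orbits have the same mean index. Indeed, $\R^{2n}\setminus\{0\}$ is simply connected, so $d\Psi$ along a closed orbit is a contractible loop of symplectic matrices. It remains to compare the Hamiltonians $K$ and $H\circ\Psi$. Along the linear homotopy between them the Floquet multipliers do not change \cite[Proposition I.6.13]{Ek}. The mean index varies continuously, and the multipliers determine it modulo $\Z$ up to finitely many possibilities. So it is constant.

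By Proposition 2.1(iii), applied to $K$, all mean indices are at least $1$. Theorem 1.1 now gives $\mathcal S(\Sg)=+\infty$, and hence $\mathcal S(\Om)=+\infty$. \hb

\section{Proof of Theorem 1.2}

\noindent{\bf Proof of Theorem 1.2.} By Proposition 2.1(iv) all mean indices are positive. The case $e(g)=0$ is thus contained in Theorem 1.1. Let $e(g)=1$, and suppose that $\mathcal S(\Sg)<+\infty$.

The fixed space of $G^2$ is a symplectic plane which is invariant under the flow. It meets $\Sg$ in a single brake orbit $x_0$, of minimal period $\tau_0$ say. The brake points of any $G$-invariant orbit lie in this plane. So $x_0$ is the only orbit which can occur in (\ref{6.2}). We divide the rest of the proof into three steps.

\medskip\noindent{\it Step 1. The degrees of the iterates of $x_0$.}
Write $R=R_{j+\ell}$, and put
\begin{align*}
\alpha_m&=nR+n+\min_\pm i_\pm(x_0,m),\\
\omega_m&=nR+n+\max_\pm\big(i_\pm(x_0,m)+\nu_\pm(x_0,m)-1\big).
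\end{align*}
By Lemma 4.1, $C^*(x_0,m)$ is supported in $[\alpha_m,\omega_m]$. For odd $m$ the shift $\sg$ exchanges the two critical points, so $i_+=i_-$ and $\nu_+=\nu_-$. One of any two consecutive integers is odd. Hence Proposition 2.1(iv) gives
\begin{equation}\label{7.1}
\omega_m<\alpha_{m+1}\qquad\text{for all }m .
\end{equation}

For $k\in\Z$ put $\Pi_k(t)=\sum_{i\le k}T_i(t)$. By (\ref{6.2}), $\Pi_k$ can change only at the levels $m\tau_0$. Its change there is
\begin{equation}\label{7.2}
\sum_{i\le k}\tr\big(G\,|\,Q^i(x_0,m)\big)+\sum_{i\le k-1}\tr\big(G\,|\,C^i(x_0,m)/Q^i(x_0,m)\big).
\end{equation}
This vanishes for $k<\alpha_m$. By (\ref{6.1}) it vanishes for very large $k$. So the trace of $G$ on $C^*(x_0,m)$ is zero, and (\ref{7.2}) vanishes for all $k>\omega_m$. At the two extreme degrees, (\ref{7.2}) equals
\begin{equation}\label{7.3}
\tr\big(G\,|\,Q^{\alpha_m}(x_0,m)\big)\quad\text{and}\quad\tr\big(G\,|\,C^{\omega_m}(x_0,m)/Q^{\omega_m}(x_0,m)\big),
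\end{equation}
respectively. We call $k$ a {\it barrier} if $\Pi_k$ is constant on the regular numbers of $I_\ell$.

\medskip\noindent{\it Step 2. Existence of barriers.}
We claim that there is $L$, independent of $\ell$, with the following property. Among any $L$ consecutive integers $m$ with $m\tau_0$ in the interior of $I_\ell$, there is one for which $[\alpha_m,\alpha_{m+1})$ contains a barrier.

Call $m$ {\it wide} if $\alpha_m<\omega_m$. This means that $\nu_+>1$, or $\nu_->1$, or $i_+\ne i_-$. By (\ref{2.1}), (\ref{2.2}) and Proposition 2.1(ii), being wide depends only on $m$ modulo $2p(x_0)$.

\medskip\noindent{\it Case 1. No integer is wide.}
By Proposition 2.1, $\alpha_{m+L}-\alpha_m\ge L\hat i(x_0)-3n>L$ for a large fixed $L$. So among $L$ consecutive integers there is one with $\alpha_{m+1}\ge\alpha_m+2$. The number $\alpha_m+1$ lies in none of the intervals $[\alpha_{m'},\omega_{m'}]$, and is therefore a barrier.

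\medskip\noindent{\it Case 2. Some integer is wide.}
Choose a wide $m_0$ whose $2$-adic valuation $v$ is as small as possible, and put $L=2^{v+1}p(x_0)$. Let $m\equiv m_0\pmod L$, with $m\tau_0$ in the interior of $I_\ell$. Then $m$ is wide and has valuation $v$. By the minimality of $v$, condition (a) of Lemma 5.3 holds.

Suppose that neither $\alpha_m$ nor $\omega_m$ is a barrier. By (\ref{7.1}), only the level $m\tau_0$ can change $\Pi_{\alpha_m}$ or $\Pi_{\omega_m}$. So both traces in (\ref{7.3}) are nonzero. In particular $C^*(x_0,m)$ is nonzero in the degrees $\alpha_m$ and $\omega_m$.

A critical point which contributes in degree $\alpha_m$ has Morse index $\alpha_m$, so its critical module is one dimensional. In the same way, a critical point which contributes in degree $\omega_m$ has a one dimensional critical module. Since $\alpha_m<\omega_m$, these are the two different points $z_\pm(x_0,m)$. So condition (b) of Lemma 5.3 holds too, and $Q^*(x_0,m)$ is spanned by the generator of degree $\omega_m$. Then $Q^{\alpha_m}(x_0,m)=0$, which is a contradiction. The claim is proved.

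\medskip\noindent{\it Step 3. Conclusion.}
Divide $I$ into three equal consecutive intervals $I'$, $I''$, $I'''$, and take $\ell$ large. By Step 2 there is a barrier $k_*\in[\alpha_m,\alpha_{m+1})$, where $m\tau_0$ and $(m+1)\tau_0$ lie in the interior of $I''_\ell$.

If $m'\tau_0\in I'_\ell$, then $\omega_{m'}<k_*$ by (\ref{7.1}). So (\ref{6.2}) shows that $T_k$ is constant on $I'_\ell$ for every $k>k_*$. By Lemma 6.2 these constants are zero. Hence $\Pi_{k_*}=1$ on $I'_\ell$, by (\ref{6.1}).

If $m'\tau_0\in I'''_\ell$, then $\alpha_{m'}>k_*$. So $T_k$ is constant on $I'''_\ell$ for every $k\le k_*$, and it is zero by Lemma 6.2. Hence $\Pi_{k_*}=0$ on $I'''_\ell$.

This contradicts the fact that $k_*$ is a barrier, and Theorem 1.2 follows. \hb

\st{Proof of Corollary 1.2.} The function $V$ has a unique minimum point, which is fixed by $g$. After a translation it is the origin. The hypersurface $\{\frac12|p|^2+V(q)=h\}$ then belongs to $\mathcal H_b^c(2n)$ and has the symmetry $g$. The periods for (\ref{1.1}) and for (\ref{1.2}) are comparable, so Theorem 1.2 applies. If $g^2\ne I$, then $g$ has a pair of nonreal eigenvalues. For $n\le3$ this gives $e(g)\le1$. \hb

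\end{document}
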